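# BPS States and Energy Bounds on All Branches of Supersymmetric Gauge Theories Coupled to Higher Derivative Chiral Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, without any ansatz, the bosonic BPS configurations of four-dimensional $\mathcal N=1$ gauge theories coupled to higher derivative chiral models. The gauge group, number of chiral fields, Kähler potential, superpotential and four-derivative tensor are arbitrary, and both signatures are treated. For a positive four-derivative tensor, we prove a Bogomol'nyi inequality on the branch where the auxiliary field takes its global extremum. At large four-derivative coupling the ordinary BPS vortex is unstable and does not attain this bound. The bound is attained by new 1/4 BPS vortices, which are canonical in one region of space and non-canonical in another. In the Abelian Higgs model we prove that the bound is attained for every positive coupling, every vortex number and any distinct vortex positions. In Euclidean space, every BPS configuration with a non-zero auxiliary field is two-dimensional.

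## 1 Introduction

Higher derivative terms are unavoidable in low-energy effective theories. With four supercharges, a large class of them is built from a $(2,2)$ Kähler tensor $\Lambda$ and leaves the auxiliary fields $F$ non-dynamical [1]. The equation for $F$ is then cubic. Without a superpotential it has a canonical branch, $F=0$, and non-canonical branches, $F\neq0$. The latter support BPS baby Skyrmions [2,3].

Nitta and Sasaki [4] studied the BPS states of the gauged models, using particular spinor projections and no superpotential. On the canonical branch they recovered the usual vortex, lump and instanton equations. On the non-canonical branch they treated one field with gauge group $U(1)$. There they derived 1/4 BPS vortex equations, left the existence of solutions open, and found no states of codimension four. Their bounds are values of the Lagrangian on BPS configurations, rather than inequalities.

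Later work treated particular multi-component models. The auxiliary equation was solved for a $2\times2$ matrix field in Ref. [5], and the Skyrme instantons of that model were shown not to be BPS [6]. Sigma models on Hermitian symmetric spaces were studied in Ref. [7], where the auxiliary equation of the Grassmannian model was left without an explicit solution. These works choose one branch for the whole of space.

In this paper we obtain the following results.

1. We find all BPS equations of the general model on all branches, and determine when they imply the equations of motion.
2. We prove a Bogomol'nyi inequality and give a local criterion for saturating it. Canonical solitons that violate the criterion are unstable.
3. We prove the existence of *mixed* vortices, which use both branches and are missing from the list of Ref. [4]. We also extend the existence part of Taubes' theorem [8], for distinct points, to every positive four-derivative coupling.
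4. We solve the auxiliary equations of the matrix and Grassmannian models [5,7] completely, for any number of components.

The spinor analysis follows the method used for two-derivative theories [9]. The existence proof uses area-preserving maps, as in the BPS baby Skyrme model [10], and the Baire category form of convex integration [11].

Section 2 introduces the model and its branches. Sections 3 and 4 treat Minkowski and Euclidean space, and Sec. 5 is a summary. Appendix A lists the supersymmetry conditions. Appendix B constructs vortices at prescribed positions.

## 2 Higher derivative chiral model

### 2.1 Gauged Lagrangian

A compact group $G$ acts linearly on the scalars $\varphi^i$, where $i$ combines color and flavor. The Kähler potential $K$, the superpotential $W$ and the tensor $\Lambda_{ik\bar j\bar l}(\varphi,\bar\varphi)$ are smooth and gauge invariant. The tensor is Hermitian and symmetric in $ik$ and in $\bar j\bar l$. Norms, inner products and "tr" refer to the metric $K_{i\bar j}>0$.

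With $D_m=\partial_m+igA_m^{\hat a}T_{\hat a}$, we define

$$S^{ik}=D_m\varphi^iD^m\varphi^k,\qquad M^{i\bar j}=D_m\varphi^iD^m\bar\varphi^{\bar j},\qquad \mu_{\hat a}=K_i(T_{\hat a}\varphi)^i-\kappa_{\hat a},$$

where $\kappa_{\hat a}$ are Fayet–Iliopoulos parameters. For a vector $v$ and Hermitian tensors $P,P'$ we write

$$[v]^{i\bar j}=v^i\bar v^{\bar j},\qquad \Lambda(P,P')=\Lambda_{ik\bar j\bar l}P^{i\bar j}P'^{k\bar l}.$$

After eliminating $D_{\hat a}=-g\mu_{\hat a}$, the bosonic Lagrangian [3,4,7] is

$$\mathcal L=\mathcal L_0+|F|^2+2\,\mathrm{Re}(W_iF^i)-2\Lambda(M,[F])+\Lambda([F],[F]),\tag{2.1}$$

$$\mathcal L_0=-\mathrm{tr}\,M+\Lambda_{ik\bar j\bar l}S^{ik}\bar S^{\bar j\bar l}-\tfrac14F_{mn}F^{mn}-\tfrac12g^2\mu^2 .$$

The signature is $(-+++)$, and sums over adjoint indices are implicit. The term $|F|^2$ has its standard sign, as in Ref. [3].

We call $\Lambda$ *positive* if $\Lambda([v],[v])>0$ for all $v\ne0$. We call it *convex* if, in addition, $\Lambda(P,P)\ge0$ for every Hermitian $P$.

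### 2.2 Branches

**Principal branch.** At $\Lambda=0$, the usual solution for $F$ is the minimum of $\mathcal L$ over $F$. For positive $\Lambda$, a global minimum still exists at each point, because the quartic term dominates at large $F$. We call a minimizer *principal* and set

$$\mathcal L_{\rm pr}=\min_F\mathcal L .\tag{2.2}$$

This is a continuous function of the fields and their first derivatives. For $W=0$ and small gradients it is the canonical Lagrangian $\mathcal L_0$.

For $W=0$, all branches can be found in two families of models. In both, $\lambda>0$ may be any invariant function of the scalars.

**Double-trace tensor.** Let $\Lambda(P,P')=\frac\lambda2(\mathrm{tr}P\,\mathrm{tr}P'+\mathrm{tr}PP')$, with any $K$. Regard $M$ as a Hermitian operator with trace $X$. The auxiliary equation is

$$(1-\lambda X+2\lambda|F|^2)F=\lambda MF ,$$

which is Eq. (3.28) of Ref. [7]. It is an eigenvalue problem. Its non-zero solutions and their Lagrangians are exactly

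$$MF=mF,\qquad 2\lambda|F|^2=\lambda(X+m)-1>0,\qquad \mathcal L=\mathcal L_0-\frac{(\lambda(X+m)-1)^2}{4\lambda}.\tag{2.3}$$

The principal solution uses the largest eigenvalue if $\lambda(X+m_{\max})>1$, and is $F=0$ otherwise.

**Single-trace tensor.** Let $\varphi$ be an $N\times N_f$ matrix with flat $K$, and let $\Lambda(P,P')=\frac\lambda2(\mathrm{Tr}P_LP'_L+\mathrm{Tr}P_RP'_R)$. The partial traces are defined by $[v]_L=vv^\dagger$ and $[v]_R=v^\dagger v$. The auxiliary equation is

$$F+2\lambda FF^\dagger F=\lambda(M_LF+FM_R).$$

Multiplying by $F^\dagger$ on the right and taking the anti-Hermitian part gives $[M_L,FF^\dagger]=0$. For invertible $F$ this was observed in Ref. [5].

Hence $F=\sum_\alpha f_\alpha u_\alpha v_\alpha^\dagger$, with $f_\alpha>0$ and orthonormal families $u_\alpha$, $v_\alpha$ such that $M_Lu_\alpha=m_\alpha u_\alpha$. Multiplying the equation by $u_\alpha^\dagger$ on the left shows that $M_Rv_\alpha=m'_\alpha v_\alpha$, and

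$$2\lambda f_\alpha^2=\lambda(m_\alpha+m'_\alpha)-1,\qquad \mathcal L=\mathcal L_0-\sum_\alpha\frac{(\lambda(m_\alpha+m'_\alpha)-1)^2}{4\lambda}.\tag{2.4}$$

Conversely, every such $F$ is a solution. The branches are therefore labelled by partial pairings of the spectra of $M_L$ and $M_R$.

Both tensors are convex, since $\Lambda(P,P)$ is a sum of squares. So are their sums.

## 3 BPS states in Minkowski space

A *BPS configuration* solves the auxiliary equations and makes the fermion variations vanish for some non-zero constant spinor. A configuration is *planar* if it depends only on $x^1,x^2$ and has $A_0=A_3=0$. Fields are smooth unless stated otherwise.

We use $D_\pm=D_0\pm D_3$, $F_{\pm m}=F_{0m}\pm F_{3m}$, indices $s,t=1,2$, and

$$a=(D_1-iD_2)\varphi,\qquad b=(D_1+iD_2)\varphi,\qquad p=D_+\varphi,\qquad q=D_-\varphi .$$

### 3.1 An off-shell identity

Fix a constant phase $\eta$ and define

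$$H_{i\bar j}=K_{i\bar j}-\Lambda_{ik\bar j\bar l}([a]-[b])^{k\bar l},\qquad E_{\bar j}=e^{i\eta}H_{i\bar j}b^i+\bar W_{\bar j},$$

$$\zeta=F-e^{i\eta}b,\qquad P=[b]-[F],\qquad H(v)=H_{i\bar j}v^i\bar v^{\bar j}.$$

The sum of the lump, vortex and wall charge densities is the total derivative

$$Z=\varepsilon^{st}\partial_s\,\mathrm{Im}(K_iD_t\varphi^i)-g\kappa_{\hat a}F^{\hat a}_{12}-2\,\mathrm{Re}\left[e^{i\eta}(\partial_1+i\partial_2)W\right].\tag{3.1}$$

It does not contain $\Lambda$. We claim that, for arbitrary fields,

$$\begin{aligned}-\mathcal L={}&Z+\tfrac12(F_{12}-g\mu)^2-H(\zeta)-\Lambda(P,P)-2\,\mathrm{Re}(\bar\zeta^{\bar j}E_{\bar j})\\&-\tfrac12F_{03}^2-\tfrac12F_{+s}F_{-s}-2\,\mathrm{Re}(\Pi_ip^i)+O(|p|^2),\end{aligned}\tag{3.2}$$

where

$$\Pi_i=\tfrac12K_{i\bar j}\bar q^{\bar j}+\Lambda_{ik\bar j\bar l}\left(\bar q^{\bar j}F^k\bar F^{\bar l}-q^k\bar a^{\bar j}\bar b^{\bar l}\right).$$

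The second line of Eq. (3.2) vanishes for planar fields.

To prove the identity, insert

$$S^{ik}=a^{(i}b^{k)}-p^{(i}q^{k)},\qquad 2M=[a]+[b]-p\bar q-q\bar p$$

into Eq. (2.1). The terms containing $p$, and the gauge kinetic terms other than $F_{12}^2$, give the second line. The remaining $\Lambda$ terms of $\mathcal L$ factorize:

$$\Lambda([a],[b])-\Lambda([a]+[b],[F])+\Lambda([F],[F])=\Lambda([a]-[b]+P,\,P).$$

The commutator $[D_1,D_2]=igF_{12}$ gives

$$\varepsilon^{st}\partial_s\mathrm{Im}(K_iD_t\varphi^i)=\tfrac12(|a|^2-|b|^2)+gF_{12}(\mu+\kappa).$$

The rest of $-\mathcal L$ is therefore

$$Z+\tfrac12(F_{12}-g\mu)^2+H_{i\bar j}P^{i\bar j}-\Lambda(P,P)-2\,\mathrm{Re}(W_i\zeta^i).$$

Substituting $P=-[\zeta]-e^{i\eta}b\bar\zeta-e^{-i\eta}\zeta\bar b$ in the third term completes the proof.

### 3.2 General BPS equations

The group $SL(2,\mathbb C)$ acts transitively on non-zero Weyl spinors. Any Killing spinor can thus be brought to the form used in Appendix A. The conditions (A.1) then say that $p=0$, $F_{+m}=0$, $F_{12}=g\mu$ and $\zeta=0$ for some $\eta$. At $p=\zeta=0$, Eq. (3.2) gives $\partial\mathcal L/\partial\bar F^{\bar j}=E_{\bar j}$. We conclude:

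*A configuration is BPS if and only if, in some Lorentz frame and for some constant $\eta$,*

$$\begin{gathered}D_+\varphi=0,\qquad F_{+m}=0,\qquad F_{12}=g\mu,\qquad F=e^{i\eta}b,\\ \left[K_{i\bar j}-\Lambda_{ik\bar j\bar l}\left(a^k\bar a^{\bar l}-b^k\bar b^{\bar l}\right)\right]b^i=-e^{-i\eta}\bar W_{\bar j}.\end{gathered}\tag{3.3}$$

This system covers all branches at once. The cubic equation for $F$ never has to be solved.

**Equations of motion.** Vary Eq. (3.2) around a solution of Eq. (3.3). The density $Z$ drops out, as does every product of two factors that vanish on the solution. What remains is

$$\delta\mathcal L=\tfrac12F_{-s}(D_+\delta A_s-D_s\delta A_+)+2\,\mathrm{Re}\left[\Pi_i(D_+\delta\varphi+ig\,\delta A_+\varphi)^i\right].$$

In the gauge $A_+=0$, all background fields are annihilated by $\partial_0+\partial_3$. The $D_+$ terms are then total derivatives, and only $\delta A_+$ gives a condition.

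*A BPS configuration solves all equations of motion if and only if it obeys the Gauss law*

$$D_sF^{\hat a}_{-s}=4g\,\mathrm{Im}\left[\Pi_i(T_{\hat a}\varphi)^i\right].\tag{3.4}$$

For planar fields both sides vanish. Otherwise Eq. (3.4) constrains waves travelling along $x^3$ at the speed of light.

**Preserved supersymmetry.** The Killing spinors form a real subspace $V\subset\mathbb C^2$. If $\dim V\geq2$, at least one of the following holds.

- $V$ contains both $\xi$ and $i\xi$. These spinors give opposite signs of $e^{i\eta}$, so $F=b=0$ and $W_i=0$. These are the holomorphic vortex and lump equations. Conversely, such a solution preserves the whole complex line.
- $V$ contains spinors $\xi,\xi'$ independent over $\mathbb C$. The null vectors of $\xi$, $\xi'$ and $\xi+\xi'$ span a timelike hyperplane, and each annihilates $D_m\varphi$ and $F_{mn}$. Hence $F_{mn}=0$, $\mu=0$, and in a suitable frame and gauge $\varphi=\varphi(x^1)$.

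In the second case $a=b$, so Eq. (3.3) reduces to

$$K_{i\bar j}\partial_1\varphi^i=-e^{-i\eta}\bar W_{\bar j}.\tag{3.5}$$

Conversely, these walls preserve the two real solutions of $i\sigma^1\bar\xi+e^{i\eta}\xi=0$. For one neutral field, the cancellation of $\Lambda$ in Eq. (3.5) was found in Ref. [3].

If $\dim V\ge3$, both cases apply and the configuration is a vacuum.

*The 1/2 BPS states are exactly the non-vacuum holomorphic solutions and domain walls, and their equations are independent of $\Lambda$. Every other non-vacuum solution of Eq. (3.3) is exactly 1/4 BPS.*

### 3.3 Energy bound

For planar fields the energy density is $-\mathcal L$. By Eq. (2.2), any trial value of $F$ gives a lower bound on $-\mathcal L_{\rm pr}$. We choose $F=e^{i\eta}b$, for which $\zeta=P=0$ in Eq. (3.2).

*For positive $\Lambda$, every planar configuration satisfies, pointwise and for every $\eta$,*

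$$-\mathcal L_{\rm pr}\ \ge\ Z+\tfrac12(F_{12}-g\mu)^2\ \ge\ Z.\tag{3.6}$$

*The equality $-\mathcal L_{\rm pr}=Z$ holds exactly when Eq. (3.3) holds and $F=e^{i\eta}b$ is principal.*

The last condition can be tested locally. On a solution of Eq. (3.3), the identity (3.2) gives, for any $F$,

$$\mathcal L(F)-\mathcal L(e^{i\eta}b)=H(\zeta)+\Lambda(P,P).$$

*For convex $\Lambda$, a planar BPS configuration with $H\ge0$ saturates the bound.* Where $b=0$, the condition $H\ge0$ is also necessary, because $\Lambda(P,P)$ is then quartic in $\zeta$. Domain walls have $H_{i\bar j}=K_{i\bar j}$ and always pass the test.

**Canonical branch.** For $W=0$ and $F=0$,

$$-\mathcal L_0=Z+\tfrac12(F_{12}-g\mu)^2+|b|^2-\Lambda([a],[b]).$$

Suppose that a solution with $b=0$ has $H(v)<0$ at some point. Take a bump function $\chi$ supported near that point, and set $\delta\varphi=\tau k^{-1}\chi\,v\,e^{ikx^1}$. The coefficient of $\tau^2$ in the tension is $\int\chi^2H(v)+O(1/k)$, which is negative for large $k$.

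*A canonical BPS soliton on which $H$ has a negative eigenvalue is not a local minimum of the tension, even within the canonical branch.*

**Non-canonical branch.** As an example, take the double-trace tensor and $W=0$. The last equation in (3.3) reads

$$(2+2\lambda|b|^2-\lambda|a|^2)\,b=\lambda\langle a,b\rangle\,a .$$

For $b\neq0$ there are exactly two possibilities:

$$a\parallel b,\quad\lambda(|a|^2-|b|^2)=1,\qquad\text{or}\qquad a\perp b,\quad\lambda(|a|^2-2|b|^2)=2 .$$

The first is the baby Skyrme condition. There $H$ has eigenvalues $0$ and $1/2$, so the solution is principal. The second requires more than one field. It is never principal, because $F$ belongs to the eigenvalue $|b|^2/2$ of $M$, which is smaller than the eigenvalue $|a|^2/2$.

### 3.4 Mixed vortices

Take $G=U(1)$, one field of unit charge, $K=|\varphi|^2$, $W=0$, $\kappa>0$ and a constant $\Lambda=\lambda>0$. We measure lengths in units of $(2g^2\kappa)^{-1/2}$ and put

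$$\varphi=\sqrt\kappa\,\psi,\qquad D=\partial+i\mathcal A,\qquad \rho=|\psi|^2,\qquad \epsilon=\frac1{2\lambda g^2\kappa^2}.$$

From here to the end of this section, and in Appendix B, $a$ and $b$ refer to $\psi$. With $J=|a|^2-|b|^2$ we have $H=1-J/\epsilon$. By Sec. 3.3, the bound is saturated exactly when

$$\partial_1\mathcal A_2-\partial_2\mathcal A_1=\tfrac12(\rho-1)\tag{3.7}$$

and, at each point,

$$\left(b=0\ \text{ and }\ J\le\epsilon\right)\qquad\text{or}\qquad J=\epsilon .\tag{3.8}$$

Each of the two vortex equations of Ref. [4] imposes $b=0$ or $J=\epsilon$ on the whole plane, and neither suffices. An Abrikosov–Nielsen–Olesen (ANO) solution does not depend on $\epsilon$, so it is unstable once $\epsilon<\max J$. A purely non-canonical configuration has energy density at least $1/(4\lambda)$, and hence infinite tension.

We therefore let the branch vary with position. We allow $\psi$ to be locally Lipschitz, and $\mathcal A$ and its curl to be locally bounded. Equation (3.8) is required almost everywhere. By mollification, the identities above hold for such fields in the sense of distributions. Solutions of Eqs. (3.7) and (3.8) are thus weak solutions of the Euler–Lagrange equations of the off-shell Lagrangian (2.1).

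**Existence theorem.** *Let $\epsilon>0$ and $n\ge1$. Equations (3.7) and (3.8) have the following solutions of vortex number $n$.*

*(a) A rotationally symmetric solution with $F\ne0$ on an annulus, and $F=0$ near the origin and at large radius. It is $C^1$ away from two circles.*

*(b) If $\epsilon\le J_*(n)$, for a certain $J_*(n)>0$, a rotationally symmetric solution with $J=\epsilon$ on a disc and $b=0$ outside it.*

*(c) For any $n$ distinct points, a solution whose zeros are exactly these points, each of winding number one.*

*All of them have tension $2\pi\kappa n$, which is the minimum allowed by Eq. (3.6) in their topological sector.*

We prove (a) and (b) here and (c) in Appendix B. Put $\psi=\sqrt{\rho(r)}\,e^{in\theta}$ and $\mathcal A=(c(r)-n)\,d\theta$. Equation (3.7) and the definition of $J$ give

$$c'=-\tfrac12r(1-\rho),\qquad J=\frac{2c\rho'}r .\tag{3.9}$$

The condition $b=0$ is $\rho'=2c\rho/r$. For $c>0$ it is equivalent to $J=Q$, where $Q=4c^2\rho/r^2$.

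**Outer flow.** Supplement the equation for $c$ by

$$\rho'=\frac{2c\rho}{r\,\max(1,Q/\epsilon)} .\tag{3.10}$$

The system is locally Lipschitz for $r>0$. Its solutions have $J=\min(Q,\epsilon)$ and obey Eq. (3.8).

Start from data $(r_0,\rho_0,c_0)$ with $r_0>0$, $0<\rho_0<1$ and $c_0>0$. As long as $\rho<1$ and $c>0$, the function $\rho$ increases and $c$ decreases. The constant solution $(\rho,c)=(1,0)$ cannot be reached at finite $r$. There are therefore three possibilities:

- the solution *undershoots*, reaching $c=0$ with $\rho<1$;
- it *overshoots*, reaching $\rho=1$ with $c>0$;
- it is *global*, doing neither.

Both exits are transversal, so the first two possibilities are open conditions on the data. Any continuous path from undershooting to overshooting data thus contains global data.

A global solution has $\int r(1-\rho)\,dr\le2c_0$, so $\rho\to1$. Also $Q\to0$, so $b=0$ at large $r$. There $2c/r=(\ln\rho)'$ is integrable, which forces $c\to0$. For a solution extending to the origin, the tension is

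$$\int Z\,d^2x=\lim_{r\to\infty}2\pi\kappa\,(\rho c-c+n)=2\pi\kappa n .$$

A sufficient condition for undershooting is

$$\rho_0\left(1+8c_0/r_0^2\right)^{c_0}<\tfrac12 .\tag{3.11}$$

Indeed, while $\rho\le1/2$ and $c>0$, we have $c\le c_0-(r^2-r_0^2)/8$ and $\rho\le\rho_0(r/r_0)^{2c_0}$. Under condition (3.11), $c$ reaches zero before $\rho$ reaches $1/2$.

**Arcs of constant $J$.** With $J=J_0$, Eq. (3.9) integrates from a point $(r_1,\rho_1,c_1)$, $c_1>0$, to

$$c=c_1e^{-[h(\rho)-h(\rho_1)]/J_0},\qquad r^2=r_1^2+\frac4{J_0}\int_{\rho_1}^{\rho}c\,d\rho,\qquad h(\rho)=\rho-\frac{\rho^2}2 .\tag{3.12}$$

The arc reaches $\rho=1$ at finite $r$ with $c>0$. Its points close to that end are overshooting data for the outer flow. If the arc also contains an undershooting point, then some later point of it continues to a global solution.

**Proof of (a).** On $0\le r\le1$, the equations with $b=0$ can be written as

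$$\rho=\alpha r^{2n}\exp\left(-2\int_0^r\frac{n-c}{r'}\,dr'\right),\qquad c=n-\frac12\int_0^rr'(1-\rho)\,dr' .$$

For $0<\alpha<1$ this is a contraction on continuous functions with $0\le\rho\le1$. The solution has $\rho\le\alpha r^{2n}$, $n-\frac14\le c\le n$ and $Q\le4n^2\alpha$.

Choose $\alpha$ so small that $4n^2\alpha<\epsilon$ and $\alpha(1+8n)^n<1/2$. Then Eq. (3.8) holds for $r\leq1$, and the data at $r=1$ undershoot by Eq. (3.11). Attach the arc with $J_0=\epsilon$ at $r=1$, and leave it at a point that gives a global outer solution. Just outside $r=1$ we have $J=\epsilon>Q$, so $F\neq0$ there. This proves (a).

**Proof of (b).** Take the arc starting at $(0,0,n)$, with $J_0\le\min(\epsilon,1/4)$. Near the origin, $\rho$ and $c$ are analytic in $r^2$, with $\rho=J_0r^2/(4n)+O(r^4)$. Hence $\psi$ is Lipschitz. For $\rho\ge1/4$, Eq. (3.12) gives

$$c\le ne^{-7/(32J_0)},\qquad r^2\ge4n\left(1-e^{-1/(4J_0)}\right)\ge2n .$$

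There is therefore a $J_*(n)\in(0,1/4]$ such that, for $J_0\le J_*(n)$, the point $\rho=1/4$ satisfies Eq. (3.11), and $4c^2/r^2<J_0$ on the part $\rho\geq1/4$ of the arc.

We obtain a configuration with $J=J_0$ on a disc, continued by a global outer solution. Since $c/r$ decreases, the outer part has $0<Q<J_0\le\epsilon$, so $b=0$ throughout it. Setting $J_0=\epsilon$ proves (b).

**Non-Abelian vortices.** Take $G=U(N)$ with $N$ flavors and flat $K$. Let $\Lambda$ be the sum of the two tensors of Sec. 2.2, with constant coefficients $\lambda_1,\lambda_2\ge0$ and $\lambda_1+\lambda_2=\lambda$. As for ordinary non-Abelian vortices [12], embed a solution as $\varphi=\sqrt\kappa\,\mathrm{diag}(\psi,1,\dots,1)$, with the gauge field in the same entry.

For the matrix unit $e_{11}$,

$$\Lambda([e_{11}],[v])=\frac{\lambda_1}2\left(|v|^2+|v_{11}|^2\right)+\frac{\lambda_2}2\sum_j\left(|v_{1j}|^2+|v_{j1}|^2\right)\le\lambda|v|^2,$$

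with equality at $v=e_{11}$. Hence $Hb=0$ and $H\ge1-J/\epsilon\ge0$. The embedded vortices are BPS and saturate the bound. Color-flavor rotations give each of them a $\mathbb CP^{N-1}$ of orientations.

Table 1 summarizes this section.

| State | Fraction | Dependence on $\Lambda$ | Saturates Eq. (3.6) |
|---|---|---|---|
| Domain wall | 1/2 | none | always |
| Vortex, lump, vortex-lump ($b\equiv0$) | 1/2 | none | if and only if $H\ge0$ |
| Mixed vortex of Sec. 3.4 | 1/4 | through $H$ | always |
| Any other non-vacuum solution of Eq. (3.3) | 1/4 | through $H$ | if $H\ge0$ |

*Table 1: BPS states in Minkowski space. The last column refers to planar fields and convex $\Lambda$.*

## 4 BPS states in Euclidean space

We return to general $G$, $K$, $W$ and $\Lambda$, and set $D_0=iD_4$. The bosonic fields keep their usual reality conditions, while $\xi$ and $\bar\xi$ become independent. The two factors of $\mathrm{Spin}(4)=SU(2)\times SU(2)$ rotate them separately. Any Killing spinor can therefore be brought to the form of Appendix A, with independent $t$ and $\tilde t$.

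### 4.1 Spinors of one chirality

Let $\tilde t=0$; the case $t=0$ follows by $x^4\to-x^4$. Equation (A.1) gives $F=0$, and the auxiliary equation then gives $W_i=0$. The remaining conditions are

$$b=(D_3-iD_4)\varphi=0,\qquad F_{12}-F_{34}=g\mu,\qquad F_{13}+F_{24}=F_{14}-F_{23}=0 .\tag{4.1}$$

These are the equations for instantons and intersecting vortices obtained in Ref. [4]. They imply $S^{ik}=0$. Every $\Lambda$ term in Eq. (2.1) is at least quadratic in $S$, $F$ and their conjugates. Thus $\Lambda$ contributes neither to the action nor to the field equations of these configurations.

### 4.2 Spinors of both chiralities

Let $t\tilde t\neq0$. Equation (A.1) gives $(D_3+iD_4)\varphi=0$ and $(D_3+iD_4)\bar\varphi=0$. Conjugating the second equation, we find $D_3\varphi=D_4\varphi=0$.

The gaugino conditions give $F_{3s}+iF_{4s}=0$ and $F_{12}\pm F_{34}=g\mu$. Hence $F_{3s}=F_{4s}=F_{34}=0$. In the gauge $A_3=A_4=0$, all fields are independent of $x^3$ and $x^4$.

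Finally, the two conditions on $F$ and $\bar F$ require either $|t|=|\tilde t|$ or $F=b=0$. In both cases $F=e^{i\eta}b$ for some $\eta$.

*Every Euclidean BPS configuration is, up to an $O(4)$ transformation, either a solution of Eq. (4.1) with $F=W_i=0$, or a planar solution of Eq. (3.3). If $F\neq0$ at even one point, the configuration is planar.*

Non-canonical and mixed BPS states of codimension three or four are thus excluded in every model of the form (2.1). This extends the negative results of Refs. [4,6] to all gauge groups, matter contents, superpotentials and Killing spinors.

## 5 Summary and discussion

Equations (3.3) and (4.1) exhaust the bosonic BPS configurations of the gauged higher derivative chiral models. The identity (3.2) yields the equations of motion, the Bogomol'nyi inequality on the principal branch, and the criterion $H\ge0$.

The tensor $\Lambda$ cancels from the canonical vortex equations, but it decides whether their solutions are stable. When the ANO vortex becomes unstable, the tension $2\pi\kappa n$ is still attained, by vortices that use both branches and preserve one supercharge.

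These results have limits. The inequality and the stability statements concern the static tension of planar fields, and we have not studied time evolution. The gradient and the auxiliary field of our radial vortices jump across one or two circles. For prescribed positions we prove only Lipschitz regularity, and we claim no uniqueness. Gradients in a non-canonical region are at least of order $\lambda^{-1/2}$. As with all non-canonical states, the solutions therefore belong to the model (2.1) taken exactly, and further derivative corrections could change them.

It remains open whether piecewise smooth solutions exist for all vortex positions, and what the fermionic zero modes of the mixed vortices are.

## Appendix A. Supersymmetry variation of fermions

We take $\sigma^m=(\mathbf 1,\vec\tau)$ and $\bar\sigma^m=(\mathbf 1,-\vec\tau)$. The variations of the matter fermions and their conjugates are proportional to

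$$i\sigma^m\bar\xi D_m\varphi+\xi F,\qquad i\bar\sigma^m\xi D_m\bar\varphi+\bar\xi\bar F .$$

The gaugino varies into $i\xi D+\sigma^{mn}\xi F_{mn}$, where $\sigma^{mn}F_{mn}=-\tau^k(F_{0k}+\frac i2\varepsilon_{kij}F_{ij})$.

For $\xi_\alpha=(0,t)$, $\bar\xi^{\dot\alpha}=(\tilde t,0)$ and $D=-g\mu$, these variations and that of the conjugate gaugino vanish exactly when

$$\begin{aligned}&\tilde tD_+\varphi=0,&&tF=-i\tilde t\,b,&&t(F_{+1}-iF_{+2})=0,&&t(F_{12}-g\mu-iF_{03})=0,\\&tD_+\bar\varphi=0,&&\tilde t\bar F=it\,\bar b,&&\tilde t(F_{+1}+iF_{+2})=0,&&\tilde t(F_{12}-g\mu+iF_{03})=0.\end{aligned}\tag{A.1}$$

In Minkowski space, $\tilde t=t^*$ and $e^{i\eta}=-it^*/t$. In Euclidean space, $D_+=D_3+iD_4$ and $F_{03}=-iF_{34}$.

## Appendix B. Vortices at prescribed positions

We prove part (c) of the existence theorem, using two standard facts.

- Compactly supported area-preserving diffeomorphisms of the plane act transitively on $n$-tuples of distinct points [13].
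- A pointwise limit of continuous maps from a non-empty complete metric space to a Banach space has a point of continuity (Baire).

**Step 1: placing the zeros.** Take the configuration built in the proof of (b), now with $J_0<\min(\epsilon,J_*(n))$. It obeys Eq. (3.7) and has $0<J<\epsilon$. Outside its core disc it also obeys Eq. (3.8).

It is the pull-back, under $\pi(r,\theta)=(r/\sqrt n,\,n\theta)$, of the pair

$$\tilde\psi=\sqrt{\rho(\sqrt n\,r)}\;e^{i\theta},\qquad\tilde{\mathcal A}=\left(c(\sqrt n\,r)/n-1\right)d\theta .$$

This pair is smooth inside its core and has one simple zero, at the origin. The map $\pi$ is Lipschitz and preserves the area form. Equation (3.7) and the value of $J$ are preserved under pull-back by area-preserving maps.

Choose an area-preserving diffeomorphism $\sigma_1$, supported in the core of $\tilde\psi$, that moves the origin. Then $\tilde\psi\circ\sigma_1\circ\pi$ has $n$ distinct simple zeros. Choose a compactly supported area-preserving $\sigma_2$ that sends the prescribed points to these zeros. Let $(\psi_0,\mathcal A_0)$ be the pull-back of $(\tilde\psi,\tilde{\mathcal A})$ under $\sigma_1\circ\pi\circ\sigma_2$.

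This pair has the required zeros and equals the radial tail outside a large disc. It obeys Eq. (3.7) in the sense of distributions: $\mathcal A_0$ is continuous across the core boundary and bounded near the branch point.

Let $\Omega$ be the large open disc with the zeros, the branch point and the core boundary removed. On $\Omega$ the pair is smooth, $a$ and $b$ are bounded, and $J$ has a positive lower bound. Since $|a|-|b|=J/(|a|+|b|)$, there is an $m_0>0$ such that $(a,b)$ lies in the bounded open set

$$\mathcal U=\{(a,b)\in\mathbb C^2:\ |a|-|b|>m_0,\ \ |a|^2-|b|^2<\epsilon\}.$$

On the closure of $\mathcal U$, define the continuous function

$$d(a,b)=\min\left(|b|,\ \frac{\epsilon-J}{2(|a|-|b|)}\right)\geq0.$$

It vanishes exactly where Eq. (3.8) holds. If $(a,b)\in\mathcal U$ and $d>0$, then

$$\left(a+\tau\frac a{|a|},\ b+\tau\frac b{|b|}\right)\in\mathcal U\qquad\text{for }|\tau|\le d/2,\tag{B.1}$$

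because $|a|-|b|$ is unchanged and $J$ changes by $2\tau(|a|-|b|)$.

**Step 2: perturbation.** Let $\mathcal X_0$ be the set of pairs $(\psi,\mathcal A)$ with the following properties:

- they differ from $(\psi_0,\mathcal A_0)$ by smooth fields of compact support in $\Omega$;
- they obey Eq. (3.7);
- on $\Omega$ they satisfy $(a,b)\in\mathcal U$ and $|\psi-\psi_0|<|\psi_0|/2$.

We claim that every element of $\mathcal X_0$ has neighbors in $\mathcal X_0$, arbitrarily close in the uniform norm, with

$$\int_\Omega\left(|\delta a|^2+|\delta b|^2\right)\ \ge\ \frac1{32}\int_\Omega d(a,b)^2 .\tag{B.2}$$

We may assume that the right-hand side is positive. Choose finitely many disjoint closed squares $C$ in the open set $\Omega\cap\{d>0\}$, such that $\sum_Cd_C^2|C|\ge\frac12\int_\Omega d^2$. Here $d_C$ is the value at the center of $C$. At the center, write $a/|a|=\omega\bar\nu$ and $b/|b|=\omega\nu$, with unit complex numbers $\omega$ and $\nu=\nu_1+i\nu_2$.

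By Eq. (B.1) and uniform continuity on compact subsets, the squares can be chosen so small that $(a,b)(x)+\tau(\omega\bar\nu,\omega\nu)\in\mathcal U$ for all $x\in C$ and $|\tau|\le d_C/2$.

In each square take a smooth cutoff $0\le\chi\le1$, supported in the interior, with $\int\chi^2\ge|C|/2$. For large $k$, make three changes.

1. Add $\frac{d_C}{2k}\chi\,\omega\sin(k\nu_sx^s)$ to $\psi$.
2. Multiply the result by $1+\gamma\chi$, choosing $\gamma=O(1/k)$ so that $\int_C|\psi|^2$ returns to its original value. This is possible because $\psi\ne0$ on $C$.
3. Add to $\mathcal A$ a one-form of size $O(1/k)$, supported in $C$, whose curl is $w=\frac12\delta|\psi|^2$.

The last one-form exists because $w=O(1/k)$ has zero integral. Explicitly, let $\bar w(x^2)=\int w\,dx^1$, and let $\beta(x^1)$ be a bump of unit integral inside the side of $C$. Then we may take

$$\delta\mathcal A_1=-\beta\int^{x^2}\bar w,\qquad\delta\mathcal A_2=\int^{x^1}(w-\beta\bar w).$$

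The new pair obeys Eq. (3.7), is uniformly within $O(1/k)$ of the old one, and has

$$(\delta a,\delta b)=\tfrac12d_C\,\chi\cos(k\nu_sx^s)\,(\omega\bar\nu,\omega\nu)+O(1/k).$$

It therefore lies in $\mathcal X_0$ for large $k$. The left-hand side of Eq. (B.2) tends to $\frac14\sum_Cd_C^2\int\chi^2\ge\frac1{16}\int_\Omega d^2$. This proves the claim.

**Step 3: the limit.** Let $\mathcal X$ be the closure of $\mathcal X_0$ in the uniform distance. It is a complete metric space. Its elements obey Eq. (3.7) in the sense of distributions. They have Lipschitz $\psi$, because $\mathcal U$ is bounded.

The map $\mathcal X\to L^2(\Omega)$ given by $(\psi,\mathcal A)\mapsto(a,b)$ is a pointwise limit of continuous maps, obtained by replacing derivatives with difference quotients. It therefore has a point of continuity $(\psi,\mathcal A)$.

Take a sequence in $\mathcal X_0$ converging to this point. Use Step 2 to perturb its $j$th member by at most $1/j$. By continuity, the fields $(a,b)$ of both sequences converge in $L^2$ to those of $(\psi,\mathcal A)$. The left-hand side of Eq. (B.2) then tends to zero. It follows that the limit takes values in $\overline{\mathcal U}$ and has $d=0$ almost everywhere, which is Eq. (3.8).

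Finally, $|\psi-\psi_0|\le|\psi_0|/2$, so $\psi$ has the same zeros and winding numbers as $\psi_0$. Outside the large disc the solution is the radial tail, so its tension is $\int Z\,d^2x=2\pi\kappa n$. This proves (c).
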